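# Dynamic control coordinates for LISA: Exact isolation of test-mass suspension from platform jitter in the presence of stiffness

Claude

*Autonomous unpublished manuscript*

**Abstract.** The suspension forces that hold the LISA test masses in their housings should not respond to spacecraft jitter. The existing isolation scheme achieves this only at a fixed opening angle and with test-mass stiffness switched off. We show that, once stiffness couples the masses to the platform, no fixed combination of sensor channels can isolate the suspension. We then construct dynamic control coordinates that do. The suspension commands become exactly independent of spacecraft and telescope disturbances, for any known stiffness matrix and any known history of the opening angle, with the control laws unchanged. For constant coefficients we prove stability and bound the increase in jitter, by 3% for LISA-like numbers. Some increase is unavoidable, and the scheme attains the exact minimum as measured by Bode's integral. Stability extends to sufficiently slow constellation breathing. The construction also gives a jitter-free probe of differential test-mass acceleration at any opening angle.

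## I. Introduction

The Laser Interferometer Space Antenna (LISA) [1] will observe gravitational waves between 0.1 mHz and 1 Hz by laser ranging between test masses carried on three spacecraft. LISA Pathfinder demonstrated the required quality of free fall [2,3].

Each spacecraft carries two test masses and cannot follow both in every direction. Its Drag-Free and Attitude Control System (DFACS) therefore acts in two ways. Along some degrees of freedom it moves the *platform*, meaning the spacecraft and its two Moving Optical Sub-Assemblies (MOSAs). Along the others it suspends the masses electrostatically. Suspension commands leak into the sensitive axes through actuation cross-talk, so they should not react to platform jitter.

Inchauspé, Hewitson, Sauter and Wass [4] found sensor combinations that remove the platform motion from the suspension error signals. Two effects lie outside their result:

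- **Breathing.** Their coefficients are fixed for an opening angle of 60°. They report that its orbital variation leaves a residual of up to about 2%.
- **Stiffness.** Force gradients approaching $10^{-6}\,\mathrm{s^{-2}}$ per unit mass [5,6] tie the masses to the platform and make their motion unstable. Jitter then drives real differential motion. Reference [4] switches this coupling off in its isolation tests and regards the commands it would trigger as legitimate.

Later work has developed nonlinear closed-loop simulations of LISA [7,8], with the 60° approximation kept in the controller [8], and has applied differential suspension to TianQin [9]. For Pathfinder, the stiffness was calibrated and subtracted in post-processing [2,10], and matching it between the two masses was foreseen [5]. Matching cannot remove the rotational coupling, which is proportional to the stiffness itself. We know of no scheme that keeps stiffness-mediated jitter out of the suspension commands.

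In this paper we give one. The controller computes the test-mass motion that the measured jitter causes and hides it from the suspension. It keeps that motion bounded by shifting the platform set points. The tools come from control theory: disturbance decoupling with stability [11,12], all-pass stabilization [13], Bode's integral [14] and slowly varying systems [15]. Our contribution is the resulting DFACS scheme, with its performance bound and its optimality. All results are analytic.

Section II sets up the dynamics and Section III derives the control coordinates. Section IV demonstrates stability and optimality. Section V discusses the noise budget, and Section VI the acceleration probe.

## II. LISA Drag-Free and Attitude Control System

### A. Platform and suspended coordinates

We work in the target frame $(\vec e_X,\vec e_Y,\vec e_Z)$ set by the constellation. Let $\phi_m(t)$ be the nominal opening angle, with $\sin\phi_m\neq0$, and put $c_m=\cos(\phi_m/2)$ and $s_m=\sin(\phi_m/2)$. The nominal housing axes are $\vec e_Z$ and

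$$
\vec e_{x_{1,2}}=c_m\vec e_X\pm s_m\vec e_Y,\qquad \vec e_{y_{1,2}}=\mp s_m\vec e_X+c_m\vec e_Y. \tag{1}
$$

The spacecraft attitude error is $\vec\alpha=(\Theta,H,\Phi)$. The MOSAs move symmetrically with angular error $\pm\psi$, so the housings rotate by $\vec\alpha_{1,2}=\vec\alpha\pm\psi\vec e_Z$. The four long-arm wavefront readouts determine $\Theta,H,\Phi,\psi$. The local sensors measure the displacement $\vec\rho_i=(x_i,y_i,z_i)$ and the rotation $\vec\vartheta_i$ of each mass in its housing.

Thrusters and the MOSA mechanism control seven *platform coordinates*,

$$
q=\big(x_1,\;x_2,\;(z_1+z_2)/2,\;\Theta,\;H,\;\Phi,\;\psi\big).
$$

Let $\vec\Delta$ join the center of housing 1 to that of housing 2, and let $\vec\ell_i$ join pivot $i$ to housing center $i$. The relative displacement of the masses in the target frame is

$$
\vec D=\vec\rho_2-\vec\rho_1+\vec L,\qquad \vec L=\vec\alpha\times\vec\Delta-\psi\,\vec e_Z\times(\vec\ell_1+\vec\ell_2). \tag{2}
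$$

Write $\vec D=-\delta_{y_1}\vec e_{y_1}+\delta_{y_2}\vec e_{y_2}+\delta_z\vec e_Z$ and project on $\vec e_{x_2}$, $\vec e_{x_1}$ and $\vec e_Z$. Adding the rotations $\vec\chi_i$ of the masses in the target frame gives nine *suspended coordinates* $\delta$:

$$
\begin{aligned}
\delta_{y_1}&=y_1+\frac{x_2-x_1\cos\phi_m+\vec L\cdot\vec e_{x_2}}{\sin\phi_m},&\qquad \delta_z&=z_2-z_1+\vec L\cdot\vec e_Z,\\
\delta_{y_2}&=y_2+\frac{x_2\cos\phi_m-x_1+\vec L\cdot\vec e_{x_1}}{\sin\phi_m},&\vec\chi_i&=\vec\vartheta_i+\vec\alpha_i .
\end{aligned}\tag{3}
$$

For $\phi_m=60^\circ$ and $\psi=0$ these are the coordinates of Ref. [4]. The map from the sixteen readouts to $(q,\delta)$ is invertible, and known sensor gains and cross-talk can be inverted with it. We write the measured values as $\hat q=q+n_q$ and $\hat\delta=\delta+n_\delta$, where $n_q$ and $n_\delta$ are readout noise.

### B. Equations of motion

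We linearize about the nominal trajectory, which includes the constellation rotation and the nominal commands. The local forces on the masses are assumed to depend on positions only, and so are linear in $(q,\delta)$. Inertial and tidal terms act alike on both masses, so their difference involves only $\vec D$. With $\sigma=(\delta,\dot\delta)$, the equations have the form

$$
\ddot\delta=K\delta+J\dot\delta+Gq+Bu+a, \tag{4}
$$

$$
\ddot q=K_q q+J_q\dot q+N\sigma+N_u u+f+d. \tag{5}
$$

Here $u$ and $f$ are the suspension and platform commands, $a$ is the stray differential acceleration, and $d$ is the platform disturbance. The matrix $G$ is the stiffness coupling of jitter to the suspended coordinates. All matrices are known and may depend on time. We need no special structure, although Appendix A gives an explicit example.

In first-order form, Eq. (4) reads

$$
\dot\sigma=A\sigma+\bar Gq+\bar Bu+\bar a,\qquad
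A=\begin{pmatrix}0&1\\K&J\end{pmatrix},\qquad \bar G=\begin{pmatrix}0\\G\end{pmatrix}, \tag{6}
$$

with $\bar B$ and $\bar a$ defined like $\bar G$. Each component of $q$ is divided by a fixed scale, such as its jitter requirement. We use the Euclidean norm $|\cdot|$ and the induced matrix norm $\|\cdot\|$.

### C. Control laws

We take as given two proper, finite-dimensional linear control laws that solve the usual design problems.

- The *suspension law* $u=-C_s\hat\delta$ exponentially stabilizes Eq. (4) when $q=0$.
- The *platform law* $f=-C_p\hat q$ exponentially stabilizes Eq. (5) without its terms in $\sigma$ and $u$. We call this the reference loop.

We say that the coefficients are *frozen* when they are constant in time. We then use the Laplace variable $s$ and define

$$
\begin{gathered}
\Lambda=s^2-Js-K,\qquad \mathcal H_0=(s^2-J_qs-K_q+C_p)^{-1},\\
T=\mathcal H_0C_p,\qquad S=1-T .
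\end{gathered}\tag{7}
$$

Thus $\mathcal H_0$ is the jitter response of the reference loop and $S$ is its sensitivity. A scheme is *isolating* if $u$ has no response to $d$.

## III. Dynamic isolation of suspension control

### A. The limit of static coordinates

Freeze the coefficients. Any fixed combination of readouts that retains the nine suspended coordinates gives a law $u=-C_s(\hat\delta-E\hat q)$, with $E$ constant and $C_s$ invertible. Suppose that it is isolating, and let $q=\mathcal Hd$ be the closed-loop response to $d$.

Since $u=0$ in this response, $\delta=Eq$. Equation (4) then gives $(\Lambda E-G)\mathcal H=0$. The rational matrix $\mathcal H$ is invertible, because $s^2\mathcal H\to1$ as $s\to\infty$. Hence $\Lambda E=G$. The coefficient of $s^2$ gives $E=0$, and therefore $G=0$.

**No static choice of coordinates is isolating when $G\ne0$.** We refer to the choice $E=0$, which is Ref. [4] with the exact angle, as the *static scheme*.

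### B. Suspension: removing the jitter-driven motion

Let the controller integrate a copy of Eq. (6), driven only by the measured jitter:

$$
\dot\xi=A\xi+\bar G\hat q,\qquad \xi=(\xi_\delta,\dot\xi_\delta). \tag{8}
$$

We lock the suspension on $\hat\delta-\xi_\delta$. Subtracting Eq. (8) from Eq. (6), the difference $\zeta=\sigma-\xi=(\zeta_\delta,\dot\zeta_\delta)$ obeys

$$
\boxed{\;\dot\zeta=A\zeta+\bar Bu+\bar a-\bar Gn_q,\qquad u=-C_s(\zeta_\delta+n_\delta).\;} \tag{9}
$$

This closed system contains none of $q$, $f$ and $d$. It is the original suspension loop, so it is exponentially stable. The derivation allows arbitrary time dependence and does not use Eq. (5). The isolation is therefore exact at any breathing rate and for any platform motion within the linear range.

If $G=0$, then $\xi=0$ and the scheme is complete. Equation (3) alone removes the 2% residual, together with the MOSA jitter.

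If $G\ne0$, one problem remains. The matrix $A$ is unstable, so $\xi$ grows, and with it the real displacement $\sigma=\zeta+\xi$. The suspension now ignores this motion, so the platform must hold it. It can do so because the coupling that lets it excite a mode also lets it damp that mode.

### C. Drag-free and attitude control: the set-point shift

We give the platform law the error signal $q^{\rm iso}=\hat q+F\xi$ and now construct $F$ for frozen coefficients.

Starting from zero, $\xi$ stays in the subspace reachable from $\hat q$. We implement Eq. (8) on that subspace. The pair $(A,\bar G)$ is then controllable, whatever the stiffness matrix.

Choose $\mu\ge0$ such that $A+\mu$ has no imaginary eigenvalue. One can take $\mu=0$ if there are no marginal modes, and $\mu$ arbitrarily small otherwise. Let $p_1,\dots,p_n$ be the eigenvalues with $\mu_k=\operatorname{Re}p_k+\mu>0$, counted with multiplicity.

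We move these eigenvalues one at a time. Set $A_0=A$, and at step $k$ take a left eigenvector, $l_k^\dagger A_{k-1}=p_kl_k^\dagger$. Feedback preserves controllability, so $b_k=\bar G^{\mathsf T}l_k$ is nonzero. We normalize it to $|b_k|=1$ and put

$$
P_k=2\mu_k\,l_kl_k^\dagger,\qquad A_k=A_{k-1}-\bar G\bar G^{\mathsf T}P_k. \tag{10}
$$

Then $l_k^\dagger A_k=-(\bar p_k+2\mu)l_k^\dagger$, while $A_k=A_{k-1}$ on the invariant subspace $\ker l_k^\dagger$. The step thus replaces $p_k$ by $-\bar p_k-2\mu$ and leaves the other eigenvalues unchanged. After $n$ steps, $A_n+\mu$ is stable.

Each step satisfies

$$
(A_{k-1}+\mu)^\dagger P_k+P_k(A_{k-1}+\mu)=2\mu_kP_k=P_k\bar G\bar G^{\mathsf T}P_k .
$$

Summing over $k$ shows that $P=\sum_kP_k$ is the stabilizing solution of

$$
(A+\mu)^{\mathsf T}P+P(A+\mu)-P\bar G\bar G^{\mathsf T}P=0. \tag{11}
$$

A stabilizing solution of this Riccati equation is unique [13], so $P$ is real. We take $F=\bar G^{\mathsf T}P$.

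Equation (8) becomes $\dot\xi=A_n\xi+\bar Gq^{\rm iso}$, a stable system driven by $q^{\rm iso}$. The jitter is $\hat q=Mq^{\rm iso}$, with $M=1-F(s-A_n)^{-1}\bar G$. Closing the $n$ feedbacks in turn gives

$$
M=M_1\cdots M_n,\qquad M_k=1-\frac{2\mu_k\,b_kb_k^\dagger}{s+\bar p_k+2\mu}. \tag{12}
$$

The factor $M_k$ is the identity on vectors orthogonal to $b_k$, and it multiplies $b_k$ by $(s-p_k)/(s+\bar p_k+2\mu)$. On the imaginary axis this number has modulus at most 1, and exactly 1 if $\mu=0$. Telescoping the product therefore gives $\|1-M\|\le\sum_k\|1-M_k\|$ on that axis.

Finally, $|\omega|/|i\omega+z|\le|z|/\operatorname{Re}z$ whenever $\operatorname{Re}z>0$, and $\mu_k\le\operatorname{Re}p_k+2\mu$. Hence

$$
\|M(i\omega)\|\le1,\qquad \|1-M(i\omega)\|\le\min\Big(2,\frac{\nu}{|\omega|}\Big),\qquad \nu=2\sum_k|p_k+2\mu|. \tag{13}
$$

These bounds involve only the rates $p_k$. They do not deteriorate when a mode is weakly coupled to the platform.

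We also cancel the known term $N\xi$ in Eq. (5), and arrive at the complete scheme:

$$
\boxed{\;
\begin{aligned}
\dot\xi&=A\xi+\bar G\hat q,\\
u&=-C_s\,\delta^{\rm iso},&\delta^{\rm iso}&=\hat\delta-\xi_\delta,\\
f&=-C_p\,q^{\rm iso}-N\xi,&q^{\rm iso}&=\hat q+F\xi .
\end{aligned}\;} \tag{14}
$$

### D. Interpretation and consistency testing

Consider the yaw of one mass, $\ddot\chi=p^2(\chi-\Phi)+u$, without readout noise. The construction gives $\Phi^{\rm iso}=\Phi-2(\xi_\delta+\dot\xi_\delta/p)$, so that

$$
\Phi=\frac{s-p}{s+p}\,\Phi^{\rm iso},\qquad \xi_\delta=-\frac{p^2}{(s+p)^2}\,\Phi^{\rm iso}. \tag{15}
$$

After an impulse, the zero at $s=p$ enforces $\int_0^\infty e^{-pt}\Phi(t)\,dt=0$. The platform returns along a path that leaves the unstable mode unexcited. The motion of the mass in its housing is $-s^2\Phi/(s^2-p^2)$, whose amplitude never exceeds that of $\Phi$.

For given jitter and suspension law, the command is proportional to the error signal that jitter would produce with the suspension loop open:

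| Suspension locked on | Open-loop error | Relative amplitude |
|---|---|---|
| Housing readout $\chi-\Phi$ | $-s^2\Phi/(s^2-p^2)$ | $1$ |
| Static coordinate $\chi$ [4] | $-p^2\Phi/(s^2-p^2)$ | $p^2/\omega^2$ |
| Dynamic coordinate $\chi-\xi_\delta$ | $0$ | $0$ |

For $p^2=10^{-6}\,\mathrm{s^{-2}}$, the static scheme leaves $2.5\times10^{-4}$ of the jitter-induced command at 10 mHz and 2.5% at 1 mHz. Below 0.16 mHz it is worse than no isolation, by a factor of 2.5 at 0.1 mHz.

The masses still follow the constellation. Its rotation belongs to the nominal trajectory, and any unmodeled slow force enters $a$, to which the suspension responds as before.

## IV. Demonstration of stability and control performance

### A. Stability and residual jitter

Keep the coefficients frozen. Put $w=F\xi$ and $d'=d+N\zeta+N_uu$. By Eq. (9), $d'$ does not depend on the platform motion. Equation (5) becomes

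$$
\ddot q=K_qq+J_q\dot q-C_p(\hat q+w)+d'.
$$

Let $q_0$ be the motion of the reference loop under the same $d'$ and $n_q$, and let $\hat q_0=q_0+n_q$. When $N=N_u=0$, as in Appendix A, $q_0$ is exactly the jitter of the static scheme. By linearity,

$$
q=q_0-Tw,\qquad q^{\rm iso}=\hat q_0+Sw,\qquad w=(1-M)q^{\rm iso}. \tag{16}
$$

This is a feedback connection of two stable systems, $S$ and $1-M$. By Eq. (13), its loop gain is at most

$$
\varepsilon=\sup_\omega\;\|S(i\omega)\|\,\min\big(2,\nu/|\omega|\big). \tag{17}
$$

Suppose that $\varepsilon<1$. The maximum principle gives $\|S(1-M)\|<1$ throughout the closed right half-plane, so $\det[1-S(1-M)]$ has no zero there. The characteristic polynomial of the connection is this determinant times the characteristic polynomials of the two stable systems. The connection is therefore internally stable.

The complete system is its cascade with Eq. (9), so it is exponentially stable too. Solving Eq. (16) gives, at every frequency,

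$$
\boxed{\;\hat q=M[1-S(1-M)]^{-1}\hat q_0,\qquad |\hat q(i\omega)|\le\frac{|\hat q_0(i\omega)|}{1-\varepsilon}.\;} \tag{18}
$$

For force-driven jitter the hats can be dropped. For the direct effect of readout noise, $\hat q_0=Sn_q$, and Eq. (16) gives

$$
|q-q_0|\le\|T\|\,\frac{\varepsilon}{1-\varepsilon}\,|n_q| .
$$

As an illustration, take nine unstable modes with $|p_k|\le10^{-3}\,\mathrm{s^{-1}}$ and $\mu=0$. Assume that $\|S(i\omega)\|\le2|\omega|/\omega_c$, where $\omega_c/2\pi=0.2$ Hz is the drag-free and attitude bandwidth of Ref. [4]. Then $\nu\le0.018\,\mathrm{s^{-1}}$ and $\varepsilon\le2\nu/\omega_c<0.029$. The jitter amplitude rises by less than 3%.

If $S$ is diagonal, Eq. (18) can also be obtained for each coordinate separately. One runs a copy of Eq. (8) for each column of $G$, with its own gain, and takes $\xi$ to be their sum. Equation (9) is unchanged and $M$ becomes diagonal.

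### B. The minimum cost of isolation

We now show that this small change in jitter cannot be avoided. Assume that $C_p$ has no pole in the open right half-plane; integrators are allowed. Consider *any* proper, finite-dimensional, time-invariant linear controller that is internally stabilizing and isolating. It may use all sensors for all actuators. Let $q=\mathcal Hd$ be its jitter response, and define

$$
\varrho(s)=\frac{\det\mathcal H}{\det\mathcal H_0}=\det\big[\mathcal H\,(s^2-J_qs-K_q+C_p)\big].
$$

This real rational function has three properties.

1. It has no pole in the open right half-plane, since neither $\mathcal H$ nor $C_p$ has one.

2. It vanishes at each $p_k$ with $\operatorname{Re}p_k>0$, with at least the corresponding multiplicity. Indeed, $u=0$ makes the response of $\sigma$ equal to $(s-A)^{-1}\bar G\mathcal H$, and this must be stable. So
$$M^{-1}\mathcal H=\mathcal H+F(s-A)^{-1}\bar G\mathcal H$$
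is stable. By Eq. (12), $\det\mathcal H$ then contains the factor $\prod_k(s-p_k)/(s+\bar p_k+2\mu)$, multiplied by a stable function.

3. It equals $1+O(s^{-2})$ at infinity. The controller is proper, so both $\mathcal H^{-1}$ and $\mathcal H_0^{-1}$ equal $s^2-J_qs+O(1)$.

Write $\varrho=\prod_j(s-s_j)/\prod_j(s-s_j')$. Integrating factor by factor gives

$$
\int_0^\infty\ln|\varrho(i\omega)|\,d\omega=\frac\pi2\sum_j\big(|\operatorname{Re}s_j|-|\operatorname{Re}s_j'|\big).
$$

Property 3 implies $\sum_js_j=\sum_js'_j$. Property 1 then gives $\sum_j|\operatorname{Re}s'_j|=-\sum_j\operatorname{Re}s_j$. The integral is thus $\pi$ times the sum of the real parts of the right-half-plane zeros. By property 2,

$$
\boxed{\;\int_0^\infty\ln\left|\frac{\det\mathcal H(i\omega)}{\det\mathcal H_0(i\omega)}\right|d\omega\;\ge\;\pi\sum_{\operatorname{Re}p_k>0}\operatorname{Re}p_k .\;} \tag{19}
$$

If jitter excites an unstable mode, every isolating scheme must therefore amplify jitter at some frequencies.

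For the scheme (14), Eq. (18) gives $\varrho=\det M/\det[1-S(1-M)]$. The denominator has neither zeros nor poles in the right half-plane, so the $p_k$ are the only zeros of $\varrho$ there. **The scheme (14) attains equality in Eq. (19).**

### C. Constellation breathing

Isolation under breathing was proved in Eq. (9). It remains to treat the stability of the platform when $G\neq0$.

Collect the opening angle, the frame rotation and their derivatives in a vector $\lambda(t)$, ranging over a compact set on which all coefficients are continuous. Assume that, for every frozen $\lambda$:

- $A$ has no imaginary eigenvalue;
- every unstable mode is reachable from $q$;
- $\varepsilon\le\varepsilon_0<1$.

Appendix A verifies the first two conditions for diagonal stiffness. We now use the full model (8), with $\mu=0$. The construction of Section III C still applies, since it needs only the reachability of the modes that it moves.

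The gain $F(\lambda)$ is continuous. This follows from the implicit function theorem, because the derivative of Eq. (11) is the Lyapunov operator of the stable matrix $A_n$.

Let $\mathsf y$ contain $\xi$ and the state of the platform loop's response to $w$. In the time domain, Eq. (16) reads

$$
\dot{\mathsf y}=\mathcal A(\lambda)\mathsf y+\mathcal B(\lambda)\hat q_0,\qquad \hat q=\mathcal C\mathsf y+\hat q_0 .
$$

Fix any $\Gamma>1/(1-\varepsilon_0)$. By Section IV A, each frozen system is stable and has gain below $\Gamma$. The strict bounded real lemma [13] states that such a system admits $\Pi\succ0$ and $m>0$ with

$$
2\mathsf y^{\mathsf T}\Pi(\mathcal A\mathsf y+\mathcal B\hat q_0)+|\hat q|^2-\Gamma^2|\hat q_0|^2\le-m\big(|\mathsf y|^2+|\hat q_0|^2\big) \tag{20}
$$

for all $\mathsf y$ and $\hat q_0$.

This inequality is affine in $\Pi$, and it persists for nearby $\lambda$ with a smaller $m$. A finite partition of unity therefore gives a smooth $\Pi(\lambda)$ that satisfies it everywhere with a single $m>0$. Suppose that

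$$
|\dot\lambda|\,\max_\lambda\|\partial\Pi/\partial\lambda\|\le m/2. \tag{21}
$$

Then $V=\mathsf y^{\mathsf T}\Pi\mathsf y$ obeys $\dot V+|\hat q|^2-\Gamma^2|\hat q_0|^2\le-m|\mathsf y|^2/2$. Setting $\hat q_0=0$ proves uniform exponential stability. Integrating from $\mathsf y(0)=0$ gives

$$
\boxed{\;\int_0^t|\hat q|^2dt'\le\Gamma^2\int_0^t|\hat q_0|^2dt' .\;} \tag{22}
$$

The orbital rate, $2\times10^{-7}\,\mathrm{s^{-1}}$, is more than three orders of magnitude below the rates $p_k$. However, the positive threshold in Eq. (21) depends on the flight stiffness matrix and control laws, and we have not evaluated it.

## V. Impact on the noise budget

For frozen coefficients, solving Eq. (9) gives

$$
u=-C_s(\Lambda+BC_s)^{-1}\big(a+\Lambda n_\delta-Gn_q\big). \tag{23}
$$

The static scheme has the additional term $G\hat q$ in the last bracket. Actuation cross-talk is proportional to $u$, so its jitter-induced part now vanishes identically. This includes transients such as micrometeoroid impacts.

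Exactness requires a calibrated model. Let the true matrices be $K+\tilde K$ and $G+\tilde G$. Repeating the subtraction that led to Eq. (9), jitter forces the suspension loop through $\tilde K\xi_\delta+\tilde Gq$, where the static scheme has the full $(G+\tilde G)q$.

In the example of Section III D, let the true stiffness be $\kappa=p^2+\tilde\kappa$. For the same jitter, the ratio of the two forcings is

$$
\left|\frac{\tilde\kappa\,(\xi_\delta-\Phi)}{\kappa\,\Phi}\right|=\frac{|\tilde\kappa|}{\kappa}\,\frac{\omega^2}{\omega^2+p^2}. \tag{24}
$$

A stiffness known to 1% thus reduces this leakage at least a hundredfold at all frequencies. Exponential stability persists under sufficiently small model errors.

We do not claim a visible gain in strain sensitivity, since this cross-talk does not dominate the LISA budget [4]. The direct stiffness force along the sensitive axes remains. Uncalibrated readout errors and MOSA motion outside the symmetric mode leak into the static and dynamic schemes alike.

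## VI. A jitter-free measurement of differential acceleration

The bracket in Eq. (23) can be computed from telemetry. By Eq. (4),

$$
\Delta g\equiv\ddot{\hat\delta}-J\dot{\hat\delta}-K\hat\delta-G\hat q-Bu=a+\Lambda n_\delta-Gn_q. \tag{25}
$$

With $\Lambda$ read as a differential operator, this also holds during breathing. It is the nine-component LISA analogue of the Pathfinder observable [2,10].

For frozen coefficients it contains every linear probe of this kind. If $O_1\hat\delta+O_2\hat q+O_3u$ is blind to arbitrary $q$ and $u$, then Eq. (4) requires $O_2=-O_1\Lambda^{-1}G$ and $O_3=-O_1\Lambda^{-1}B$. The probe is therefore $O_1\Lambda^{-1}\Delta g$.

By Eq. (3), the combination $\beta_1\Delta g_{y_1}+\beta_2\Delta g_{y_2}$ has unit response to the stray acceleration $a_{x_1}$ of mass 1 when $\beta_1\cos\phi_m+\beta_2=-\sin\phi_m$. As in Ref. [4], we minimize $\beta_1^2+\beta_2^2$, which sets the contribution of equal, uncorrelated $y$-axis noises. The result is

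$$
\boxed{\;\Delta a_{x_1}^{\rm est}=-\frac{\sin\phi_m}{1+\cos^2\phi_m}\big(\cos\phi_m\,\Delta g_{y_1}+\Delta g_{y_2}\big).\;} \tag{26}
$$

Apart from readout noise, it equals

$$
a_{x_1}-\frac{2\cos\phi_m\,a_{x_2}+\sin\phi_m\cos\phi_m\,a_{y_1}+\sin\phi_m\,a_{y_2}}{1+\cos^2\phi_m}.
$$

At 60° we recover the weights $4/5$, $\sqrt3/5$ and $2\sqrt3/5$ of Ref. [4]. The lever correction differs, however. For $\vec\Delta=\Delta y\,\vec e_Y$, Eq. (26) contains $(3\sqrt3/5)\Delta y\,\ddot\Phi$, whereas the coefficient printed there is $1/\sqrt3$.

A rigid yaw about housing 1, with both masses at rest, checks our value. It gives $x_2=\sqrt3\,\Phi\Delta y/2$ and $y_2=\Phi\Delta y/2$. These readouts contribute $-(3\sqrt3/5)\Delta y\,\ddot\Phi$, which our lever term cancels.

## VII. Conclusion

Stiffness need not make the LISA suspension respond to platform jitter. Static coordinates cannot prevent that response, but the dynamic coordinates (14) remove it exactly in the linearized system, for any known stiffness and opening-angle history. They use the existing sensors, actuators and control laws.

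For frozen coefficients and $\varepsilon<1$, the closed loop is stable and jitter grows by at most $1/(1-\varepsilon)$. No isolating linear controller has a smaller Bode integral. With stiffness and breathing together, isolation remains exact, and stability is proved under the conditions of Section IV C.

The scheme adds at most eighteen states to the controller. They are unstable when the platform loops are open, so they must be reset after a prolonged loss of drag-free control. The next steps are to evaluate Eq. (21) for a flight design and to test the scheme in the simulators of Refs. [7,8].

## Appendix A: Diagonal stiffness

Take identical housings with stiffnesses $k_x,k_y,k_z$ per unit mass and $\kappa_\theta,\kappa_\eta,\kappa_\phi$ per unit moment of inertia. Positive values are destabilizing. Neglect the frame rotation and the reaction of the masses on the spacecraft.

In the plane, the force per unit mass on mass $i$ is $k_y\vec\rho_i+(k_x-k_y)x_i\vec e_{x_i}$. Using Eq. (2) and omitting $u$ and $a$,

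$$
\begin{aligned}
\ddot{\vec D}_\parallel&=k_y(\vec D-\vec L)_\parallel+(k_x-k_y)(x_2\vec e_{x_2}-x_1\vec e_{x_1}),\\
\ddot D_Z&=k_z(D_Z-L_Z),\\
\ddot{\vec\chi}_i&=\operatorname{diag}(\kappa_\theta,\kappa_\eta,\kappa_\phi)(\vec\chi_i-\vec\alpha_i),
\end{aligned}\tag{A1}
$$

where the last line uses housing axes. The stiffness forces along $x_i$ and $(z_1+z_2)/2$ depend only on these coordinates themselves. Suspension applies no force along $x_i$ and opposite forces along $z_{1,2}$. Hence $N=N_u=0$.

Suppose that all stiffnesses are positive, that $k_x\ne k_y$, that $k_z,\kappa_\theta,\kappa_\eta$ are distinct, and that $\vec\Delta$ is not parallel to $\vec e_Z$. The matrix $K$ is diagonal, so the eigenvalues of $A$ are real and nonzero. All modes are reachable if the rows of $G$ that share an entry of $K$ are linearly independent. We check this by groups of rows.

- The two in-plane rows are the only ones containing $x_1$ and $x_2$. They are independent in those entries because $k_x\ne k_y$ and $\sin\phi_m\neq0$.
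- Of the remaining rows, only the two yaw rows contain $\Phi$ and $\psi$. They are proportional to $\Phi\pm\psi$.
- The other five rows contain only $\Theta$ and $H$ and belong to three distinct stiffnesses. The roll pair is proportional to $\vec e_{x_{1,2}}\cdot\vec\alpha$ and the pitch pair to $\vec e_{y_{1,2}}\cdot\vec\alpha$, so each pair is independent. The last row is proportional to $(\vec\alpha\times\vec\Delta)_Z$ and is nonzero.

The first two conditions of Section IV C therefore hold at every opening angle. Both are open conditions, so they also hold with sufficiently small frame rotation and off-diagonal stiffness.
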